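\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\unif}{\mathfrak{u}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the error and cost bounds for\\
multilevel Picard approximations of\\
McKean--Vlasov stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words and phrases:} McKean--Vlasov SDEs, multilevel
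Picard approximations, weighted norms, curse of dimensionality.}
\footnotetext{\emph{AMS subject classification:} 65C30, 65C05.}}

\begin{abstract}
Hutzenthaler, Kruse, and Nguyen showed that multilevel Picard approximations
solve McKean--Vlasov stochastic differential equations with additive noise at a
computational cost of order $2+$. We give a short, self-contained proof of
their theorem with the same constants. In a suitable weighted norm, a single
second-moment estimate controls both the bias and the sampling error, and the
error bound reduces to a geometric sum.
\end{abstract}

\section{Introduction}

McKean--Vlasov stochastic differential equations (SDEs) go back to
\cite{McKean}. Their coefficients involve the law of the solution, and they
describe a typical particle in a large, weakly interacting system; see
\cite{Sznitman}. We consider equation \eqref{eq:sde} below, in which the noise
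is additive and the law enters the drift linearly.

Under suitable regularity assumptions, multilevel particle methods reach
accuracy $\epsilon$ at a cost of order $\epsilon^{-4}|\log\epsilon|^3$
\cite{STT} or, in their antithetic form, $\epsilon^{-3}$ \cite{ST}.
Hutzenthaler, Kruse, and Nguyen \cite{HKN} lowered the order to
$\epsilon^{-2-\delta}$ for every $\delta>0$. They did so by adapting the
multilevel Picard (MLP) method of \cite{EHJK,HJKNW} to \eqref{eq:sde}. Related
schemes for nonconstant diffusion coefficients and for jumps are analysed in
\cite{NNS1,NNS2}. The cost bounds there have order $4+$ or higher and do not
contain the result of \cite{HKN}.

The proof in \cite{HKN} first shows that the approximations are square
integrable. It then estimates their conditional bias and their conditional
variance, given all lower levels, in two separate computations. This leads to a
full-history system of integral inequalities, which is resolved by the
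function-valued Gronwall inequality \cite[Lemma~3.9]{HJKN}. The cost is bounded
with the help of explicit solutions of second-order recurrences
\cite[Section~2]{HKN}.

In this article we give a more direct proof. For an arbitrary $q>0$ we choose a
time weight for which one Monte Carlo sample of the integrated drift is
$q$-Lipschitz in mean square. By Pythagoras' theorem, this one fact bounds the
bias and all sampling errors. With $m^{n-\ell}$ samples on level $\ell$ and
$h=m^{-1/2}$, the weighted errors $\Delta_n$ of the MLP approximations then
satisfy
\begin{equation}\label{eq:idea}
\Delta_n\le h^n+2q\sum_{\ell=0}^{n-1}h^{n-1-\ell}\Delta_\ell,
\qquad\text{and hence}\qquad \Delta_n\le(h+2q)^n .
\end{equation}
One choice of $q$ turns this into exactly the error bound of \cite{HKN}. Square
integrability comes out of the same induction, and the cost bound follows from
a second, one-line induction. We need neither \cite[Lemma~3.9]{HJKN} nor
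\cite[Section~2]{HKN}, nor any substitute for them. The only tools are
Fubini's theorem, Minkowski's inequality, basic properties of conditional
expectations, and, for the moments of the exact solution, the classical
Gronwall lemma.

The ingredients have precedents. The scheme and the theorem are due to
\cite{HKN}. The splitting into bias and sampling errors, and the use of
disjoint index sets to obtain independence, are standard in the MLP
literature; see \cite{HJKNW,HKN} and the abstract treatment in \cite{GJW}.
Weighting time to make a Volterra operator contractive is Bielecki's idea
\cite{Bielecki}. In the MLP literature it is used, for instance, to construct
the exact fixed point \cite{NNW}. Closest to our error analysis are
\cite{BGJ,BJKK}, which treat MLP methods for equations that are contractive by
assumption. Our contribution is to carry out the entire error analysis for
\eqref{eq:sde} in one weighted norm, and to observe that nothing is lost in the
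constants.

Theorem~\ref{thm:main} below contains the main result of \cite{HKN}, which is
Theorem~3.1 there. We first state its qualitative consequence,
\cite[Theorem~1.1]{HKN}, which also fixes the setting.

\begin{theorem}\label{thm:intro}
Let $\delta,T\in(0,\infty)$, $d\in\N=\{1,2,\dots\}$, $\xi\in\R^d$, and
$\Theta=\bigcup_{n\in\N}(\N_0)^n$. Let $\norm{\cdot}$ be a norm on $\R^d$ and
let $\mu\colon\R^d\times\R^d\to\R^d$ be Lipschitz continuous. On a probability
space $(\Omega,\mathcal F,\P)$, let $\unif^\theta$, $\theta\in\Theta$, be
uniform random variables with values in $[0,1]$ and let $W^\theta$,
$\theta\in\Theta$, be standard $d$-dimensional Brownian motions on $[0,T]$ with
continuous paths, all of them independent. Let $X$ be a process with continuous
paths such that $\int_0^T(\E[\norm{X(s)}^2])^{1/2}\,ds<\infty$ and, for all
$t\in[0,T]$,
\begin{equation}\label{eq:sde}
X(t)=\xi+\int_0^t\!\int\mu(X(s),x)\,\P\bigl(X(s)\in dx\bigr)\,ds+W^0(t).
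\end{equation}
For $\theta\in\Theta$, $m,n\in\N$, $t\in[0,T]$ put
$\lfloor t\rfloor_{n,m}=Tm^{-n}\lfloor m^nt/T\rfloor$,
$X^\theta_{0,m}(t)=0$, and
\begin{equation}\label{eq:mlp}
\begin{split}
X^\theta_{n,m}(t)={}&\xi+W^\theta(\lfloor t\rfloor_{n,m})+t\mu(0,0)\\
&+\sum_{\ell=1}^{n-1}\frac{t}{m^{n-\ell}}\sum_{k=1}^{m^{n-\ell}}
\Bigl[\mu\bigl(X^\theta_{\ell,m}(\unif^{(\theta,n,k,\ell)}t),
X^{(\theta,n,k,\ell)}_{\ell,m}(\unif^{(\theta,n,k,\ell)}t)\bigr)\\
&\hspace{8em}-\mu\bigl(X^\theta_{\ell-1,m}(\unif^{(\theta,n,k,\ell)}t),
X^{(\theta,n,k,\ell)}_{\ell-1,m}(\unif^{(\theta,n,k,\ell)}t)\bigr)\Bigr].
\end{split}
\end{equation}
Let $C_{n,m}$ be the cost of one realization of $X^0_{n,m}(T)$, in the sense of
\eqref{eq:cost} below with $\mathfrak v=\mathfrak f=1$. Then there are $c\in\R$
and $\mathrm n_\epsilon\in\N$, $\epsilon\in(0,1]$, such that for all
$\epsilon\in(0,1]$
\[
\sup_{k\ge\mathrm n_\epsilon}\,\sup_{t\in[0,T]}
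\bigl(\E\bigl[\norm{X^0_{k,k}(t)-X(t)}^2\bigr]\bigr)^{1/2}\le\epsilon
\qquad\text{and}\qquad
C_{\mathrm n_\epsilon,\mathrm n_\epsilon}\le c\,\epsilon^{-(2+\delta)} .
\]
\end{theorem}

In \eqref{eq:mlp}, $n$ counts Picard iterations, $m$ determines the sample
sizes, and $\theta$ labels the random input. An expression such as
$(\theta,n,k,\ell)$ denotes the concatenated element of $\Theta$. In \cite{HKN}
the process $X$ is also assumed to be adapted to $W^0$; we do not use this.

The article has two further sections. Section~\ref{sec:weight} contains the
weighted Monte Carlo estimate. Section~\ref{sec:mlp} applies it to
\eqref{eq:mlp} and proves both theorems.

\section{A Monte Carlo estimate in a weighted norm}\label{sec:weight}

From now on $\norm{\cdot}$ is the Euclidean norm, and
$\norm{U}_2=(\E[\norm{U}^2])^{1/2}$ for a random vector $U$. We fix
$L\in(0,\infty)$ such that for all $x_1,x_2,y_1,y_2\in\R^d$
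\begin{equation}\label{eq:lip}
\norm{\mu(x_1,y_1)-\mu(x_2,y_2)}\le
\tfrac L2\norm{x_1-x_2}+\tfrac L2\norm{y_1-y_2}.
\end{equation}
We regard a c\`adl\`ag process as a random element of the space of c\`adl\`ag
paths $[0,T]\to\R^d$, with the $\sigma$-algebra generated by the evaluations.
On this space the map $(s,y)\mapsto y(s)$ is jointly measurable, so we may
evaluate at random times and use Fubini's theorem. For a c\`adl\`ag process $Y$
with $\sup_s\norm{Y(s)}_2<\infty$ we define
\[
(\Phi Y)(t)=\int_0^t\!\int\mu(Y(s),y)\,\P\bigl(Y(s)\in dy\bigr)\,ds,
\qquad t\in[0,T].
\]
The integral converges because $\mu$ grows at most linearly and c\`adl\`ag
paths are bounded.

The next lemma bounds an increment of $\Phi$ and the error of its Monte Carlo
approximation at the same time.

\begin{lemma}\label{lem:mc}
Let $q\in(0,\infty)$, let $K\colon[0,T]\to(0,\infty)$ be non-decreasing, and
for processes $Y$ set
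\begin{equation}\label{eq:weight}
\norm{Y}_w=\sup_{t\in[0,T]}\frac{\norm{Y(t)}_2}{w(t)},
\qquad\text{where}\qquad
w(t)=K(t)\exp\Bigl(\frac{L^2t^2}{2q^2}\Bigr).
\end{equation}
Let $Y,Z$ be c\`adl\`ag processes with $\norm{Y}_w,\norm{Z}_w<\infty$.
\begin{enumerate}[(i)]
\item\label{it:bias} We have $\norm{\Phi Y-\Phi Z}_w\le q\norm{Y-Z}_w$.
\item\label{it:var} Let $M\in\N$. Let $(Y_k,Z_k)$, $1\le k\le M$, be copies of
$(Y,Z)$ and let $\unif_k$, $1\le k\le M$, be uniform on $[0,1]$. Suppose that
the $M+1$ pairs and the $M$ uniform variables are all independent, and put
\[
H_k(t)=t\bigl[\mu\bigl(Y(\unif_kt),Y_k(\unif_kt)\bigr)
-\mu\bigl(Z(\unif_kt),Z_k(\unif_kt)\bigr)\bigr].
\]
Then
\[
\biggl\lVert\frac1M\sum_{k=1}^MH_k-(\Phi Y-\Phi Z)\biggr\rVert_w
\le\frac{q}{\sqrt M}\norm{Y-Z}_w .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mc}]
Assertion \eqref{it:bias} depends only on the law of $(Y,Z)$. Passing to a
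product space, we may therefore assume for both assertions that the variables
in \eqref{it:var} are given. At time $0$ all terms to be estimated vanish, so
fix $t\in(0,T]$ and put $a=L^2t^2/q^2$. For $s\in[0,1]$ we have
$w(st)^2\le K(t)^2e^{as}$, and thus $\int_0^1w(st)^2\,ds\le w(t)^2/a$. Together
with \eqref{eq:lip} and independence this gives
\begin{equation}\label{eq:sample}
\begin{split}
\norm{H_1(t)}_2
&\le\tfrac{Lt}2\norm{(Y-Z)(\unif_1t)}_2
+\tfrac{Lt}2\norm{(Y_1-Z_1)(\unif_1t)}_2\\
&=Lt\Bigl(\int_0^1\norm{(Y-Z)(st)}_2^2\,ds\Bigr)^{1/2}
\le q\,w(t)\norm{Y-Z}_w .
\end{split}
\end{equation}
Conditionally on $(Y,Z)$, the vectors $H_1(t),\dots,H_M(t)$ are i.i.d., and by
Fubini's theorem their mean is $G=(\Phi Y-\Phi Z)(t)$. Hence
$G,H_1(t)-G,\dots,H_M(t)-G$ are orthogonal in $L^2(\P;\R^d)$, the last $M$ of
them have equal norms, and
\[
\norm{G}_2^2+M\biggl\lVert\frac1M\sum_{k=1}^MH_k(t)-G\biggr\rVert_2^2
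=\norm{G}_2^2+\norm{H_1(t)-G}_2^2=\norm{H_1(t)}_2^2 .
\]
By \eqref{eq:sample}, each of the two terms on the left is at most
$q^2w(t)^2\norm{Y-Z}_w^2$. This proves \eqref{it:bias} and \eqref{it:var}.
\end{proof}

\section{Error and cost of the multilevel Picard approximations}\label{sec:mlp}

We now state the full result. The cost model \eqref{eq:cost} is that of
\cite{HKN}. Scalar random variables are counted if $\mathfrak v=1$, and
evaluations of $\mu$ are counted if $\mathfrak f=1$. The first two terms pay
for the discretized path of $W^0$ and for $\mu(0,0)$. Each sample on level
$\ell$ requires a new discretized Brownian path, a uniform variable, two
evaluations of $\mu$, and two recursive calls on each of the levels $\ell$ and
$\ell-1$.

\begin{theorem}\label{thm:main}
Let $T$, $d$, $\xi$, $\mu$, $X$, and $X^\theta_{n,m}$ be as in
Theorem~\ref{thm:intro}, let $\norm{\cdot}$ be the Euclidean norm, and assume
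\eqref{eq:lip}. Let $\mathfrak v,\mathfrak f\in\{0,1\}$, and let
$C_{n,m}\in\N_0$ satisfy, for all $m,n\in\N$, $C_{0,m}=0$ and
\begin{equation}\label{eq:cost}
C_{n,m}\le\mathfrak vm^nd+\mathfrak f+\sum_{\ell=1}^{n-1}m^{n-\ell}
\bigl(\mathfrak v(m^\ell d+1)+2\mathfrak f+2C_{\ell,m}+2C_{\ell-1,m}\bigr).
\end{equation}
For $t\in[0,T]$ and $k\in\N$ write
\begin{align*}
K(t)&=\bigl[\norm{\xi}+\norm{\mu(0,0)}t+\sqrt{Td}\,\bigr]e^{Lt},\\
\eta_k&=k^{-k/2}e^{k/2}
\bigl[1+\norm{\xi}+\norm{\mu(0,0)}T+\sqrt{Td}\,\bigr]e^{LT}(1+2LT)^k .
\end{align*}
Then the following statements hold.
\begin{enumerate}[(i)]
\item\label{it:moment} For all $t\in[0,T]$ we have
$\norm{X(t)}_2\le\bigl[\norm{\xi}+\norm{\mu(0,0)}t+\sqrt{td}\,\bigr]e^{Lt}$.
\item\label{it:error} For all $t\in[0,T]$ and $m,n\in\N$, $X^0_{n,m}(t)$ is
measurable and
\begin{equation}\label{eq:error}
\norm{X^0_{n,m}(t)-X(t)}_2\le m^{-n/2}e^{m/2}K(t)(1+2Lt)^n .
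\end{equation}
\item\label{it:complexity} There are $\mathrm n_\epsilon\in\N$,
$\epsilon\in(0,1]$, such that for all $\epsilon\in(0,1]$ and
$\delta\in(0,\infty)$ we have
$\sup_{k\ge\mathrm n_\epsilon}\sup_{t\in[0,T]}
\norm{X^0_{k,k}(t)-X(t)}_2\le\epsilon$ and
\[
C_{\mathrm n_\epsilon,\mathrm n_\epsilon}\,\epsilon^{2+\delta}
\le(\mathfrak vd+\mathfrak f)\sup_{k\in\N}
\bigl[(4k+4)^{k+1}\eta_k^{2+\delta}\bigr]<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~1 proves \eqref{it:moment}. Step~2 checks the independence required by
Lemma~\ref{lem:mc}, Step~3 uses the lemma to prove \eqref{it:error}, and Step~4
proves \eqref{it:complexity}.

\medskip
\emph{Step 1. The exact solution.}
By \eqref{eq:lip}, the inner integral in \eqref{eq:sde} has Euclidean norm at
most $\norm{\mu(0,0)}+\frac L2\norm{X(s)}+\frac L2\norm{X(s)}_2$. Minkowski's
inequality therefore yields
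\[
\norm{X(t)}_2\le\norm{\xi}+\norm{\mu(0,0)}t+\sqrt{td}
+L\int_0^t\norm{X(s)}_2\,ds .
\]
The function $s\mapsto\norm{X(s)}_2$ is integrable by assumption and the first
three terms on the right are non-decreasing in $t$. So Gronwall's lemma gives
\eqref{it:moment}.

\medskip
\emph{Step 2. Measurability and independence.}
Fix $m\in\N$. For $\theta\in\Theta$ and $n\in\N_0$ consider the family
\[
R^\theta_n=\Bigl(W^\theta,\,
\bigl(W^{(\theta,j,\nu)},\unif^{(\theta,j,\nu)}\bigr)_{1\le j\le n,\;
\nu\in\Theta}\Bigr),
\]
whose law does not depend on $\theta$. For $i\le\ell<n$ and $k\in\N$ it contains
$R^\theta_i$, $R^{(\theta,n,k,\ell)}_i$, and $\unif^{(\theta,n,k,\ell)}$, in
positions that do not depend on $\theta$. Induction on $n$ in \eqref{eq:mlp}
thus shows that $X^\theta_{n,m}$ is c\`adl\`ag and is a measurable function of
$R^\theta_n$, the same function for every $\theta$.

Now fix $1\le\ell<n$. The families $R^0_\ell$ and $R^{(0,n,k,\ell)}_\ell$,
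$k\in\N$, and the variables $\unif^{(0,n,k,\ell)}$, $k\in\N$, are made of
pairwise disjoint sets of the independent inputs. Indeed, no index in
$R^0_\ell$ has second entry $n$, different $k$ give different third entries,
and $R^\theta_\ell$ does not contain $\unif^\theta$. Consequently
\begin{equation}\label{eq:choice}
\begin{gathered}
(Y,Z)=\bigl(X^0_{\ell,m},X^0_{\ell-1,m}\bigr),\qquad
(Y_k,Z_k)=\bigl(X^{(0,n,k,\ell)}_{\ell,m},X^{(0,n,k,\ell)}_{\ell-1,m}\bigr),\\
\unif_k=\unif^{(0,n,k,\ell)},\qquad M=m^{n-\ell}
\end{gathered}
\end{equation}
satisfy the distributional hypotheses of Lemma~\ref{lem:mc}\eqref{it:var}.

\medskip
\emph{Step 3. The error.}
Fix $m\in\N$ and $q\in(0,\infty)$, and define $\norm{\cdot}_w$ by
\eqref{eq:weight} with the function $K$ of the theorem. Abbreviate
\[
X_n=X^0_{n,m},\qquad \Delta_n=\norm{X_n-X}_w,\qquad h=m^{-1/2},\qquad r=h+2q .
\]
We show by induction that $\Delta_n\le r^n$ for all $n\in\N_0$. By
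\eqref{it:moment}, $\Delta_0=\norm{X}_w\le1$. Let $n\ge1$ and suppose that
$\Delta_\ell\le r^\ell$ for all $\ell<n$. In particular
$X,X_0,\dots,X_{n-1}$ have finite norms, so Lemma~\ref{lem:mc} applies to them.

Let $A_\ell$ be the $\ell$-th summand in \eqref{eq:mlp} for $\theta=0$. This is
the average $\frac1M\sum_kH_k$ for the choice \eqref{eq:choice}. Let
$B(t)=W^0(\lfloor t\rfloor_{n,m})-W^0(t)$. Since $t\mu(0,0)=(\Phi X_0)(t)$ and
$X=\xi+\Phi X+W^0$, telescoping gives
\[
X_n-X=B+(\Phi X_{n-1}-\Phi X)
+\sum_{\ell=1}^{n-1}\bigl[A_\ell-(\Phi X_\ell-\Phi X_{\ell-1})\bigr].
\]
We have $\norm{B(t)}_2\le\sqrt{Td}\,h^n\le w(t)h^n$ and
$\norm{X_\ell-X_{\ell-1}}_w\le\Delta_\ell+\Delta_{\ell-1}$. The triangle
inequality, the two parts of Lemma~\ref{lem:mc}, and $h\le1$ now yield
\begin{align*}
\Delta_n
&\le h^n+q\Delta_{n-1}
+q\sum_{\ell=1}^{n-1}h^{n-\ell}(\Delta_\ell+\Delta_{\ell-1})
\le h^n+2q\sum_{\ell=0}^{n-1}h^{n-1-\ell}\Delta_\ell\\
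&\le h^n+(r-h)\sum_{\ell=0}^{n-1}h^{n-1-\ell}r^\ell=r^n .
\end{align*}
This closes the induction. Written out, it says that for all $q\in(0,\infty)$,
$m,n\in\N$, and $t\in[0,T]$
\begin{equation}\label{eq:general}
\norm{X^0_{n,m}(t)-X(t)}_2\le
K(t)\exp\Bigl(\frac{L^2t^2}{2q^2}\Bigr)\bigl(m^{-1/2}+2q\bigr)^n .
\end{equation}
For $t>0$, the choice $q=Lt/\sqrt m$ gives \eqref{eq:error}. For $t=0$ we have
$X^0_{n,m}(0)=\xi=X(0)$. Measurability was shown in Step~2, so \eqref{it:error}
is proved.

\medskip
\emph{Step 4. The cost.}
Put $\gamma=\mathfrak vd+\mathfrak f$. We claim that
$C_{n,m}\le\gamma(4m)^n$ for all $m\in\N$ and $n\in\N_0$. This is clear for
$n=0$. If $n\ge1$ and the claim holds for all smaller indices, then
\eqref{eq:cost} and
$\mathfrak v(m^\ell d+1)+2\mathfrak f\le2\gamma m^\ell$ give
\[
\frac{C_{n,m}}{m^n}
\le\gamma+\gamma\sum_{\ell=1}^{n-1}\bigl(2+2\cdot4^\ell+2\cdot4^{\ell-1}\bigr)
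\le\gamma+3\gamma\sum_{\ell=1}^{n-1}4^\ell=\gamma(4^n-3),
\]
which proves the claim.

Let $\epsilon\in(0,1]$. Since $\eta_1>1$ and $\eta_k^{1/k}=O(k^{-1/2})$, there
is a largest $j\in\N$ with $\eta_j>\epsilon$. Set $\mathrm n_\epsilon=j+1$. For
$k\ge\mathrm n_\epsilon$ and $t\in[0,T]$, \eqref{eq:error} shows that
$\norm{X^0_{k,k}(t)-X(t)}_2\le\eta_k\le\epsilon$. Moreover, for every
$\delta>0$,
\[
C_{\mathrm n_\epsilon,\mathrm n_\epsilon}\,\epsilon^{2+\delta}
\le\gamma\,(4j+4)^{j+1}\eta_j^{2+\delta}.
\]
Finally, the $k$-th root of $(4k+4)^{k+1}\eta_k^{2+\delta}$ is
$O(k^{-\delta/2})$, so this sequence is bounded. This proves
\eqref{it:complexity} and hence the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
All norms on $\R^d$ are equivalent, so the hypotheses of
Theorem~\ref{thm:main} hold for some $L$. Choose $\kappa\ge1$ such that the
given norm is at most $\kappa$ times the Euclidean norm, and apply
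Theorem~\ref{thm:main}\eqref{it:complexity} with $\mathfrak v=\mathfrak f=1$
and with $\epsilon/\kappa$ in place of $\epsilon$.
\end{proof}

\begin{remark*}
Estimate \eqref{eq:general} says more than \eqref{eq:error}. For fixed $m$, the
right-hand side of \eqref{eq:error} tends to zero as $n\to\infty$ only if
$\sqrt m>1+2Lt$. Taking $q<(1-m^{-1/2})/2$ in \eqref{eq:general} gives
geometric convergence for every fixed $m\ge2$, whatever the values of $L$
and~$T$.
\end{remark*}

\end{document}
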